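# Short proofs of the Descombes–Lang theorems on convex bicombings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Descombes and Lang proved that every word hyperbolic group acts geometrically on a proper, finite-dimensional metric space with a unique convex geodesic bicombing. We give short, self-contained proofs of this theorem and of the general existence and uniqueness theorems behind it. We do not use Lang's structure theory of injective hulls. In an independent last section we show that every proper metric space with a conical bicombing has a *consistent* convex bicombing. This answers a question of Descombes–Lang and Basso–Miesch for proper spaces.

## 1. Introduction

A *bicombing* on a metric space $X$ assigns to each pair $(x,y)$ a constant speed geodesic $\sigma_{xy}=\sigma(x,y,\cdot)\colon[0,1]\to X$ from $x$ to $y$. It is

- *conical* if $d(\sigma_{xy}(t),\sigma_{x'y'}(t))\le(1-t)\,d(x,x')+t\,d(y,y')$;
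- *convex* if $t\mapsto d(\sigma_{xy}(t),\sigma_{x'y'}(t))$ is convex;
- *consistent* if $\sigma(\sigma_{xy}(s),\sigma_{xy}(t),\lambda)=\sigma_{xy}((1-\lambda)s+\lambda t)$ for $s\le t$;
- *reversible* if $\sigma_{xy}(t)=\sigma_{yx}(1-t)$.

Each condition is required for all points and parameters. For a metric space $Y$ and $f\colon Y\to\mathbb R$, put
$$f^*(x)=\sup_{y\in Y}\,\bigl(d(x,y)-f(y)\bigr),\qquad \mathrm E(Y)=\{f: f=f^*\}.$$
With the supremum metric, $\mathrm E(Y)$ is Isbell's injective hull [I]. Dress's *combinatorial dimension* of $X$ is the supremum of $\dim \mathrm E(Y)$ over the finite subsets $Y\subset X$ [D].

We prove the following results, which are Theorems 1.1–1.3 of Descombes and Lang [DL].

**Theorem A.** *A proper metric space with a conical bicombing has a convex bicombing.*

**Theorem B.** *Suppose that every bounded subset of $X$ has finite combinatorial dimension. Then a convex bicombing on $X$ is consistent and reversible, and it is the only convex bicombing on $X$.*

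**Theorem C.** *Every word hyperbolic group acts properly and cocompactly by isometries on a proper, finite-dimensional metric space $X$ with a convex bicombing that is consistent, reversible and unique, hence equivariant under all isometries of $X$.*

The separate theorem of [DL] on boundaries is not treated here.

### Previously known proofs and results

In [DL], Theorem A is proved by constructing an infinite sequence of "discretely convex" bicombings, each obtained from the preceding one by an infinite cat's cradle iteration. Theorem B rests on a local four-point inequality, proved by maximizing the rank of a graph attached to an extremal function.

Theorem C then follows from Lang's theorem [L] that the hull of a hyperbolic group is a proper, finite-dimensional, cocompact polyhedral complex. Its proof uses stable intervals, cone types and an analysis of the cells of the hull. See [H] for a recent survey.

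Basso [B, Section 5] studied chains in which each point is the midpoint of its neighbours. He obtained them from a fixed point argument on the space of all conical bicombings, and remarked that a direct computation is also possible. Taking ultralimits, he showed that a proper space with a conical bicombing has a consistent bicombing that satisfies the convexity condition for geodesics *of equal length* [B, Theorem 1.4].

### What is new

1. For Theorem A we use Basso's chains. A one-line contraction estimate produces them, and their limit is already the required bicombing. No intermediate bicombings are constructed.
2. For Theorem B we write down cubes of every dimension directly from two competing geodesics. The four-point expression and its convexity estimate come from [DL, Propositions 4.2 and 4.3]. The graphs, ranks and maximality argument are not needed.
3. For Theorem C we replace Lang's structure theorem by a short proof that each ball in the hull embeds isometrically in some $\ell_\infty^N=(\mathbb R^N,\|\cdot\|_\infty)$. We neither need nor recover the polyhedral structure.

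These proofs occupy Sections 2–4. Their only outside ingredients are Banach's fixed point theorem, ultrafilter limits, and the countable sum theorem for topological dimension.

Section 5, which is not needed for Theorems A–C, proves a new result.

**Theorem D.** *A proper metric space with a conical bicombing has a bicombing that is convex, consistent and reversible.*

The problem was raised in [DL], posed for proper spaces in [BM, Question 1.2], and recorded as open in [B]. To my knowledge it had not been solved.

### Conventions

Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. In a proper space every bounded sequence has an $\omega$-limit.

By the triangle inequality, a $d(x,y)$-Lipschitz map $[0,1]\to X$ from $x$ to $y$ is a constant speed geodesic.

Following [DL], call a map $\gamma\colon[0,1]\to X$ *straight* if $t\mapsto d(z,\gamma(t))$ is convex for every $z\in X$. Straight maps are constant speed geodesics. Indeed, for $s<t$, taking $z=\gamma(t)$ and then $z=\gamma(0)$ gives
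$$d(\gamma(s),\gamma(t))\le\frac{t-s}{t}\,d(\gamma(0),\gamma(t))\le(t-s)\,d(\gamma(0),\gamma(1)).$$

## 2. Existence

*Proof of Theorem A.* Let $\sigma$ be conical and put $m(x,y)=\sigma_{xy}(1/2)$. Then $m(x,x)=x$ and
$$d(m(x,y),m(x',y'))\le\tfrac12d(x,x')+\tfrac12d(y,y').\tag{1}$$
An *$n$-chain* is a sequence $p_0,\dots,p_n$ with $p_i=m(p_{i-1},p_{i+1})$ for $0<i<n$. By (1),
$$i\mapsto d(p_i,p_i')\ \text{ is a convex sequence for any two $n$-chains }p,p'.\tag{2}$$

For $n\ge2$, any two points $x,y$ are joined by a unique $n$-chain. To see this, put $w_i=i(n-i)$, and give the set of all sequences with $p_0=x$ and $p_n=y$ the complete metric $\max_{0<i<n}d(p_i,p_i')/w_i$. Consider the map that simultaneously replaces each interior term $p_i$ by $m(p_{i-1},p_{i+1})$. By (1) it is a contraction, because
$$\tfrac12(w_{i-1}+w_{i+1})=w_i-1\le(1-n^{-2})\,w_i .$$
Let $p^n(x,y)$ be its fixed point.

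Constant sequences are chains, so (2) shows that $p^n(x,y)$ stays within distance $d(x,y)$ of $x$. We may therefore define
$$\tau_{xy}(t)=\lim_\omega\,p^n_{\lfloor nt\rfloor}(x,y).$$
For $r<s<t$, the inequality given by (2) at the indices $\lfloor nr\rfloor,\lfloor ns\rfloor,\lfloor nt\rfloor$ passes to the limit. Hence $t\mapsto d(\tau_{xy}(t),\tau_{x'y'}(t))$ is convex. Since $\tau_{zz}\equiv z$, each $\tau_{xy}$ is straight, and so it is a geodesic from $x$ to $y$. ∎

## 3. Uniqueness

**Lemma 1.** *Let $\alpha\ne\beta$ be straight maps with $\alpha(0)=\beta(0)$ and $\alpha(1)=\beta(1)$. Then the union of their images has infinite combinatorial dimension, and it embeds isometrically in no $\ell_\infty^N$.*

*Proof.* Let $c\in(0,1)$ be the last point at which $g(t)=d(\alpha(t),\beta(t))$ attains its maximum $D>0$. For small $s,t\ge0$, put $x_s=\alpha(c-s)$, $y_t=\beta(c+t)$, and
$$e(s,t)=d(x_s,y_t)-d(x_s,y_0)-d(x_0,y_t)+D .$$
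The function $e$ is continuous and vanishes when $s=0$ or $t=0$. Straightness gives
$$2d(x_s,y_0)\le d(x_s,y_s)+g(c-s),\qquad 2d(x_0,y_s)\le d(x_s,y_s)+g(c+s).$$
Adding these, we get $2e(s,s)\ge 2D-g(c-s)-g(c+s)>0$ for $s>0$.

Both curves are nonconstant geodesics and $x_0\neq y_0$. Thus for small parameters the points $x_s,y_t$ are all distinct, and we can define
$$f(x_s)=d(x_s,y_0)+\tfrac12\bigl(e(s,s)-D\bigr),\qquad f(y_t)=d(x_0,y_t)+\tfrac12\bigl(e(t,t)-D\bigr).$$
Both values tend to $D/2$ as $s,t\to0$. So there is $s_1>0$ such that, for all $s,t\le s_1$,
$$f(x_s)+f(x_t)>d(x_s,x_t),\qquad f(y_s)+f(y_t)>d(y_s,y_t).$$
For mixed pairs we have
$$f(x_s)+f(y_t)-d(x_s,y_t)=\tfrac12e(s,s)+\tfrac12e(t,t)-e(s,t).\tag{3}$$
This is zero if $s=t$. It is positive if one parameter is fixed and positive and the other is small enough. We can therefore choose an infinite set $S=\{s_1>s_2>\cdots\}$ of positive numbers, inductively, so that (3) is positive for all distinct $s,t\in S$.

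On $Y=\{x_{s_k},y_{s_k}:k\le n\}$ we now have $f(u)+f(v)\ge d(u,v)$, with equality exactly for the $n$ pairs $\{x_{s_k},y_{s_k}\}$. This remains true if we add $a_k$ to $f(x_{s_k})$ and subtract $a_k$ from $f(y_{s_k})$, for any sufficiently small $a_1,\dots,a_n$. All these functions lie in $\mathrm E(Y)$, since each point of $Y$ belongs to a pair with equality. So $\mathrm E(Y)$ contains an $n$-cube, and $n$ is arbitrary.

Finally, suppose the points lie in $\ell_\infty^N$. There are only $2N$ signed coordinate functions. So one of them, $\varphi$, satisfies $d(x_r,y_r)=\varphi(x_r)-\varphi(y_r)$ for two distinct values $r=s,t$ in $S$. Then
$$d(x_s,y_s)+d(x_t,y_t)\le d(x_s,y_t)+d(x_t,y_s).$$
This is impossible: the left side equals $f(x_s)+f(y_s)+f(x_t)+f(y_t)$, and the right side is strictly smaller. ∎

*Proof of Theorem B.* By Lemma 1, there is at most one straight map from any given point to another. The geodesics of a convex bicombing are straight, by comparison with constant geodesics. So are their reversals and their affinely reparametrized subsegments. Uniqueness, reversibility and consistency follow. ∎

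By the last assertion of Lemma 1, the same proof applies if every bounded subset of $X$ embeds isometrically in some $\ell_\infty^N$.

## 4. Hyperbolic groups

Let $\Gamma$ be a hyperbolic group with the word metric of a finite generating set. Thus, for some integer $\delta\ge0$ and all $x,y,z,w\in\Gamma$,
$$d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}+\delta.\tag{4}$$
Write $d_x=d(x,\cdot)$, $|x|=d(1,x)$ and $(x|y)=\frac12(|x|+|y|-d(x,y))$. Taking one of the four points to be $1$ gives
$$(z|w)\ge\min\{(z|z'),(z'|w)\}-\delta.\tag{5}$$

Let $X=\mathrm E(\Gamma)$. We first recall its standard elementary properties, with proofs.

Each $d_x$ lies in $X$. Each $f\in X$ is 1-Lipschitz, being a supremum of 1-Lipschitz functions, and satisfies $f(x)+f(y)\ge d(x,y)$. It follows that $\|f-d_x\|_\infty=f(x)$. In particular, the supremum metric on $X$ is finite. It is complete because $\|f^*-g^*\|_\infty\le\|f-g\|_\infty$. The group acts isometrically by $(\gamma f)(x)=f(\gamma^{-1}x)$, and $\gamma d_x=d_{\gamma x}$.

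A conical bicombing on $X$ comes from Dress's retraction (see [D] and [L, Proposition 3.1]). The set
$$\Delta=\{f: f(x)+f(y)\ge d(x,y)\text{ for all }x,y\}=\{f:f^*\le f\}$$
is convex and consists of nonnegative functions. For $f_0\in\Delta$ put $f_{k+1}=\frac12(f_k+f_k^*)$. These functions stay in $\Delta$, since $f_k(x)+f_k^*(y)\ge d(x,y)$. They decrease pointwise to some $g\in\Delta$, and
$$g\ge g^*\ge f_k^*=2f_{k+1}-f_k\to g .$$
Thus $P(f_0):=g$ lies in $X$. The map $P$ fixes $X$ pointwise and does not increase supremum distances. Hence $(f,g,t)\mapsto P((1-t)f+tg)$ is a conical bicombing on $X$.

The next lemma is a variant of [L, Proposition 1.3].

**Lemma 2.** *Let $f\in X$, $x,y\in\Gamma$ and $c=\frac12(f(x)+f(y)-d(x,y))$. There is $v\in\Gamma$ with $d(x,v)+d(v,y)=d(x,y)$ and $f(v)\le c+\delta+1$.*

*Proof.* The numbers $f(x)-c$ and $f(y)-c$ are nonnegative and have sum $d(x,y)$. So a geodesic from $x$ to $y$ has a vertex $v$ with $d(x,v)\ge f(x)-c-1$ and $d(y,v)\ge f(y)-c-1$. By (4), for every $z$,
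$$d(v,z)\le\max\{d(x,z)-d(x,v),\ d(y,z)-d(y,v)\}+\delta\le f(z)+c+1+\delta .$$
Now use $f(v)=f^*(v)$. ∎

The types in the following proof go back to Cannon [C], whose idea is also used in [L].

**Lemma 3.** *For each positive integer $R$, the closed ball $B_R=\{f\in X:f(1)\le R\}$ about $d_1$ embeds isometrically in some $\ell_\infty^N$.*

*Proof.* Put $\rho=R+2\delta+2$ and $K=\{v\in\Gamma:|v|\le\rho\}$. The *type* of $z\in\Gamma\setminus K$ is the function $v\mapsto d(z,v)-|z|$ on the finite set $K$. Its values are integers in $[-\rho,\rho]$, so there are finitely many types. We claim that
$$f(z)-|z|=f(z')-|z'|\quad\text{if $f\in B_R$ and $z,z'$ have the same type.}\tag{6}$$
Granting this, $f-g$ is constant on each type whenever $f,g\in B_R$. Restricting functions to $K$ together with one point of each type is then the required embedding.

To prove (6), take $u$ on a geodesic from $1$ to $z$ with $|u|=\rho$. Then $d(z',u)-|z'|=d(z,u)-|z|=-\rho$, so $(z|z')\ge\rho$.

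Given $0<\varepsilon\le1$, choose $w$ with $f(z)+f(w)\le d(z,w)+\varepsilon$. Since $f\ge|\cdot|-R$, we have $(z|w)\le R+1$. Now (5) forces $(z'|w)\le R+1+\delta$. Lemma 2, applied to $d_1$, gives a point $v\in K$ on a geodesic from $z'$ to $w$. Therefore
$$d(z,w)-|z|\le d(z,v)-|z|+d(v,w)=d(z',v)-|z'|+d(v,w)=d(z',w)-|z'|,$$
and so
$$f(z)-|z|\le d(z',w)-f(w)-|z'|+\varepsilon\le f(z')-|z'|+\varepsilon .$$
Let $\varepsilon\to0$, and interchange $z$ and $z'$. ∎

*Proof of Theorem C.* Each $B_R$ is complete and isometric to a bounded subset of some $\ell_\infty^N$, so it is compact. Thus $X$ is proper. The action is proper, because $\gamma B_R$ meets $B_R$ only if $|\gamma|\le2R$.

For $f\in X$ we can choose $x,y$ with $c\le1$ in Lemma 2, because $f=f^*$. Then $\|f-d_v\|_\infty=f(v)\le\delta+2$. So the translates of $B_{\delta+2}$ cover $X$, and the action is cocompact. These countably many compact sets all embed in the same $\ell_\infty^N$, so $\dim X\le N$ by the countable sum theorem.

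By Theorem A, $X$ has a convex bicombing. It is unique, consistent and reversible by Lemma 3 and the remark ending Section 3. An isometry carries it to another convex bicombing, hence to itself. ∎

## 5. Consistency in all proper spaces

We now prove Theorem D. The chains of Section 2 use a single step size, and passing to a subsegment rescales that step. We instead average over a long geometric progression of step sizes. Rescaling then changes only a small proportion of them. We control the error by doubling the variables, as in the theory of viscosity solutions [CIL].

A complete space with a conical bicombing has a reversible conical bicombing [BM, Proposition 1.3]. Let $\sigma$ be one, so that $m(x,y)=\sigma_{xy}(1/2)$ is symmetric. The symmetry is used only to obtain reversibility.

### A maximum principle

A *step* is a random vector $\xi$ in $\mathbb R$ or $\mathbb R^2$ that takes finitely many values and satisfies $\mathbb E\xi=0$ and $\mathbb E|\xi|^2>0$. Let $Q$ be a nonempty bounded open set. A real function $H$, bounded on bounded sets, is *$\xi$-subharmonic on $Q$* if $H(p)\le\mathbb EH(p+\xi)$ for all $p\in Q$.

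If this holds and $|\xi|\le r$, and if $Q^r$ is the closed $r$-neighbourhood of $Q$, then
$$\sup_QH\le\sup_{Q^r\setminus Q}H.\tag{7}$$
Indeed, for $\eta>0$ the function $G(p)=H(p)+\eta|p|^2$ satisfies $\sup_QG\le\sup_{Q^r}G-\eta\,\mathbb E|\xi|^2$. So (7) holds for $G$, and we let $\eta\to0$.

Passing to the limit in (7) gives the following statement.

**(M)** *Suppose that $H_n$ is $\xi_n$-subharmonic on $Q$ for all large $n$, that $\max|\xi_n|\to0$, and that $H_n$ converges along $\omega$, uniformly on bounded sets, to a continuous function $H$. Then $\max_{\overline Q}H=\max_{\partial Q}H$.*

### Averaging operators

Fix $\theta\in(0,1)$. Given a list $a=(a_1,\dots,a_M)$ of nonnegative numbers, a map $u\colon\mathbb R\to X$ and $s\in\mathbb R$, define
$$p_0=u(s),\qquad p_k=\sigma\bigl(p_{k-1},\,m(u(s-a_k),u(s+a_k)),\,\theta\bigr),\qquad A_au(s)=p_M .$$
Call $u$ *$a$-balanced at $s$* if $A_au(s)=u(s)$. This property persists when zeros are added at either end of the list. Constant maps are balanced.

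For two lists $a,b$ of length $M$, repeated use of the conical inequality gives
$$d(A_au(s),A_bv(t))\le\mathbb E\,d\bigl(u(s+\xi'),v(t+\xi'')\bigr).\tag{8}$$
Here $\xi=(\xi',\xi'')$ is chosen as follows. With probability $\theta(1-\theta)^{M-k}$ we select the index $k$ and put $\xi=\pm(a_k,b_k)$, with a fair random sign. With the remaining probability $(1-\theta)^M$ we put $\xi=0$.

In particular, if $a\neq0$ and $u,v$ are bounded and $a$-balanced on an interval, then $s\mapsto d(u(s),v(s))$ is $\xi'$-subharmonic there.

### Construction and convexity

For $n\ge2$ take
$$q=1-\tfrac1n,\qquad \theta=1-q^2,\qquad N=n^2,\qquad \varepsilon_k=q^k/n\ \ (k\in\mathbb Z),\qquad a=(\varepsilon_1,\dots,\varepsilon_N).$$
Fix $x,y\in X$ and put $L=d(x,y)$. Consider the bounded maps $u\colon\mathbb R\to X$ that equal $x$ on $(-\infty,0]$ and $y$ on $[1,\infty)$. Give them the complete metric $\sup_{0<s<1}d(u(s),v(s))/W(s)$, where $W(s)=3-s^2$. For $0<s<1$ we have $W(s+\xi')>0$ and
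$$\mathbb EW(s+\xi')=W(s)-\mathbb E(\xi')^2\le\bigl(1-\tfrac13\mathbb E(\xi')^2\bigr)W(s).$$
By (8), replacing $u$ by $A_au$ on $(0,1)$ is a contraction. So exactly one of these maps, $u=u^n_{xy}$, is $a$-balanced on $(0,1)$. Uniqueness and the symmetry of $m$ give $u^n_{yx}(s)=u^n_{xy}(1-s)$.

Apply (7) on $(0,1)$ to $d(u(s),x)-Ls$ and to $d(u(s),y)-L(1-s)$. This gives
$$d(u(s),x)\le L(s+\tfrac1n),\qquad d(u(s),y)\le L(1-s+\tfrac1n)\qquad(0\le s\le1).$$
Thus, for $c>0$, we have $d(u(s),u(s+c))\le L(c+\frac1n)$ whenever $s\le0$ or $s\ge1-c$. On the remaining interval both $u$ and $u(\cdot+c)$ are $a$-balanced, so (7) gives the same bound there. Hence
$$d(u^n_{xy}(s),u^n_{xy}(t))\le L\bigl(|s-t|+\tfrac1n\bigr)\qquad(s,t\in\mathbb R).\tag{9}$$

Put $\tau_{xy}(s)=\lim_\omega u^n_{xy}(s)$. By (9), the convergence is uniform and $\tau_{xy}$ is $L$-Lipschitz. Restricted to $[0,1]$, these maps form a reversible bicombing.

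Let $\ell$ be any affine function, and apply (M) to $d(u^n_{xy}(s),u^n_{x'y'}(s))-\ell(s)$ on any open subinterval of $(0,1)$. It follows that $s\mapsto d(\tau_{xy}(s),\tau_{x'y'}(s))$ lies below each of its chords. So $\tau$ is convex.

### Consistency

Fix $0\le c<c+\lambda\le1$. Put $v(t)=\tau_{xy}(c+\lambda t)$, $x'=v(0)$ and $y'=v(1)$. We must show that $\tau_{x'y'}=v$ on $[0,1]$.

Let $j=j(n)\ge0$ be the least integer with $q^j\le\lambda$. Then $q^j\to\lambda$ and $j\le1+n\log(1/\lambda)$, so $j/N\to0$. Assume $n$ is so large that $j\le N$. The maps
$$v_n(t)=u^n_{xy}(c+q^jt)$$
converge uniformly to $v$ along $\omega$. On $(0,1)$, the map $v_n$ is balanced for the list $(\varepsilon_{1-j},\dots,\varepsilon_{N-j})$, while $u^n_{x'y'}$ is balanced for $(\varepsilon_1,\dots,\varepsilon_N)$. Pad each list with $j$ zeros, and apply (8) to $u^n_{x'y'}$ and $v_n$ with the respective lists
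$$(0,\dots,0,\varepsilon_1,\dots,\varepsilon_N)\qquad\text{and}\qquad(\varepsilon_{1-j},\dots,\varepsilon_{N-j},0,\dots,0).$$

Index both lists by $k=1-j,\dots,N$. They differ only in the first $j$ and the last $j$ places, where one entry is $\varepsilon_k$ and the other is $0$. The index $k$ has probability $\theta q^{2(N-k)}$, and
$$\theta q^{2(N-k)}\varepsilon_k^2=\theta q^{2N}/n^2=:\kappa$$
does not depend on $k$. Therefore the step $\xi$ in (8) satisfies
$$\mathbb E(\xi')^2=N\kappa,\qquad \mathbb E(\xi'-\xi'')^2=2j\kappa,\qquad |\xi|\le2\varepsilon_{1-j}\le\frac2{n\lambda}.$$

Fix $\eta>0$ and put
$$H_n(s,t)=d(u^n_{x'y'}(s),v_n(t))+\eta s^2-(s-t)^2/\eta .$$
For $p\in(0,1)^2$, inequality (8) gives
$$\mathbb EH_n(p+\xi)-H_n(p)\ge(\eta N-2j/\eta)\,\kappa,$$
which is positive for large $n$. By (M), the limit
$$H(s,t)=d(\tau_{x'y'}(s),v(t))+\eta s^2-(s-t)^2/\eta$$
attains its maximum over $[0,1]^2$ on the boundary of the square.

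Both $\tau_{x'y'}$ and $v$ are geodesics from $x'$ to $y'$. On the boundary, the distance term therefore equals $|s-t|\,d(x',y')\le L|s-t|$, and so $H\le\eta(1+L^2/4)$. Taking $s=t$, we obtain
$$d(\tau_{x'y'}(t),v(t))\le\eta\,(1+L^2/4)\qquad(0\le t\le1).$$
Letting $\eta\to0$ proves Theorem D. ∎
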